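\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\tPr}{\widetilde{\Pr}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\maxcut}{\textsc{Max-Cut}\xspace}
\newcommand{\maxbis}{\textsc{Max-Bisection}\xspace}
\newcommand{\maxtricut}{\textsc{Max-3-Cut}\xspace}
\newcommand{\maxtris}{\textsc{Max-3-Section}\xspace}

\title{A Simple $0.799$-Approximation Algorithm\\ for the Max-3-Section Problem}
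\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \maxtris problem asks to split the vertices of an edge-weighted graph into three parts of the same size so that as much weight as possible runs between the parts.
Katzelnick, Pillai, Schwartz, and Singh (ESA 2023) gave a polynomial time $0.795$-approximation, whose analysis rests on a branch and bound computation of about $150{,}000$ CPU hours.
We give a short proof of their theorem that can be checked by hand, with the slightly better ratio $0.799$.
We use a different rounding algorithm: it runs the Frieze--Jerrum rounding for \maxtricut on the covariances of a semi-definite solution and then, with probability $2/5$, lets the vertices independently correct their marginals.
The separation probability of an edge has a closed form, which we bound using two elementary estimates.
\end{abstract}

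\section{Introduction}\label{sec:intro}

An instance of \maxtris is an undirected graph $G=(V,E)$ on $n$ vertices, where $3$ divides $n$, together with weights $w:E\to\RR_+$.
A feasible solution is a partition of $V$ into three clusters of size $n/3$.
Its value, which is to be maximized, is the weight of the edges whose endpoints lie in different clusters.
A uniformly random solution gives an approximation of $2/3$.

Without the size constraints the problem becomes \maxtricut.
Frieze and Jerrum~\cite{FJ97} extended the \maxcut algorithm of Goemans and Williamson~\cite{GW95} to this setting.
For three clusters, the probability that their rounding separates an edge is known exactly, and it yields an approximation of $0.836$~\cite{GW04,KPW04}.
The clusters it produces, however, can have very different sizes.

For two clusters of equal size, that is, for \maxbis, Raghavendra and Tan~\cite{RT12} showed how to control the sizes.
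They condition a solution of the Lasserre hierarchy until most pairs of vertices are nearly uncorrelated, and then round it while preserving its marginals.
Their ratio of $0.85$ was raised to $0.8776$ by Austrin, Benabbas, and Georgiou~\cite{ABG16}.
Both ratios are established by computer.

For \maxtris, the algorithms of Andersson~\cite{And99} and Ling~\cite{Ling09} improve only slightly on $2/3$, the latter reaching $0.6733$.
Katzelnick, Pillai, Schwartz, and Singh~\cite{KPSS23} obtained $0.795$ by applying the rounding of~\cite{RT12} to one cluster after another, in a random order.
Their separation probability is a sum of products of bivariate Gaussian probabilities in seven free parameters, and they bound it by a branch and bound search that took about $150{,}000$ CPU hours.
We know of no other proof of their theorem.
The purpose of this paper is to give one that needs no computer.

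\subsection{Our Results and Techniques}

We prove the following, which contains the main theorem of~\cite{KPSS23}.
As in that work, the algorithm is randomized and the guarantee concerns the expected value.

\begin{theorem}\label{thm:main}
\maxtris admits a polynomial time algorithm that always returns three clusters of size $n/3$ and whose expected value is at least $0.799$ times the optimum.
\end{theorem}

We keep the outline of~\cite{RT12,KPSS23}: compute a nearly uncorrelated semi-definite solution, round it, and move a few random vertices to equalize the clusters.
What is new is the rounding step and its analysis.

A semi-definite solution carries two kinds of information, the marginals of the vertices and the covariances between them.
We first feed only the covariances, suitably scaled, to the Frieze--Jerrum rounding.
This gives a nearly balanced partition in which the cluster of each vertex is uniformly distributed.
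The marginals enter through a \emph{correction step} that involves no Gaussians.
Each vertex draws a random list of allowed clusters, and if its cluster is not on the list, it moves to a random cluster that is.
The lists are chosen to restore the marginals, so the corrected partition is nearly balanced as well.

Neither partition is good enough alone.
An edge whose endpoints are integrally assigned to different clusters is always separated after the correction, but only with probability $2/3$ before it.
An edge whose endpoints have marginals $(\frac12,\frac12,0)$ and are perfectly anti-correlated is always separated before the correction, but only with probability $2/3$ after it.
We therefore perform the correction with probability $2/5$.
We show that every edge is then separated with probability at least $4/5$ times its contribution to the relaxation, up to an additive error below $0.001$.

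The analysis is short because the correction acts linearly on the joint distribution of two vertices.
The Gaussians thus appear only through a known function of one variable, multiplied by a coefficient that depends only on the marginals.
The function and the coefficient can be bounded separately.

\subsection{Additional Related Work}

Reducing correlation by conditioning is due to Barak, Raghavendra, and Steurer~\cite{BRS11} and to Raghavendra and Tan~\cite{RT12}.
Random re-balancing is used in~\cite{RT12,ABG16,KPSS23}.
We include proofs of both steps but claim no novelty for them.
The idea that a rounding may pull the marginals towards uniform, possibly at random, as long as they remain balanced, comes from~\cite{ABG16}.
The way we pad the diagonal of the covariance matrix is a vertex-dependent form of Zwick's outward rotations~\cite{Zwick99}.
Other estimates for the Frieze--Jerrum rounding, which we do not use, are given by Nakajima and \v{Z}ivn\'y~\cite{NZ24} and by Garc\'ia-Soriano and Miyauchi~\cite{GM26}.
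Finally, it is conjectured in~\cite{KPSS23} that the algorithm given there achieves $0.8192$. Our argument does not address this conjecture.

\subsection{Paper Organization}

Section~\ref{sec:prelim} recalls the formula for the Frieze--Jerrum rounding, which, textbook facts aside, is the only result we use without proof.
Section~\ref{sec:sdp} describes the relaxation.
Section~\ref{sec:algorithm} gives the rounding algorithm and derives Theorem~\ref{thm:main} from a bound for a single edge, and Section~\ref{sec:edge} proves that bound.
The routine proofs concerning conditioning and balance are in the appendix.

\section{Preliminaries}\label{sec:prelim}

We write $[3]=\{1,2,3\}$, $\OPT$ for the optimal value, and $W$ for the total edge weight (loops are discarded).
A uniformly random solution separates each edge with probability $\frac{2n/3}{n-1}$, so
\begin{equation}\label{eq:optW}
\OPT\ge \tfrac23W .
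\end{equation}
As is customary, we treat semi-definite programming and Gaussian sampling as exact.
For symmetric matrices we let $\langle M,M'\rangle\triangleq\operatorname{tr}(MM')$ and $\|M\|^2\triangleq\langle M,M\rangle$.

Let $(t_{uv})_{u,v\in V}$ be a positive semi-definite matrix with unit diagonal.
The \emph{Frieze--Jerrum rounding}~\cite{FJ97} draws three independent centered Gaussian vectors $\bg^1,\bg^2,\bg^3\in\RR^V$, each with covariance matrix $(t_{uv})$, and places $u$ in cluster $\xi_u\triangleq\arg\max_{i\in[3]} g^i_u$.

\begin{fact}[\cite{GW04,KPW04}]\label{fact:FJ}
For all $u,v\in V$ we have $\Pr[\xi_u=\xi_v]=\frac13+\frac23\,r(t_{uv})$, where
\[
r(t)\triangleq\frac{9}{8\pi^2}\Big(\arccos^2(-t)-\arccos^2(t/2)\Big),\qquad t\in[-1,1].
\]
\end{fact}

See also Newman~\cite[Section~5]{New18}, where the rounding is described as cutting a plane into three equal sectors.
In the description above, this is the plane of $\RR^3$ orthogonal to $\one=(1,1,1)^\top$.
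Note that $r(-1)=-\frac12$ and $r(1)=1$.

\section{The SDP Relaxation for Max-3-Section}\label{sec:sdp}

Fix an integer $\ell\ge1$, and think of $X_u\in[3]$ as the cluster of $u$.
The variables of the relaxation specify a distribution of $X_T=(X_u)_{u\in T}$ for each $T\subseteq V$ with $|T|\le\ell+1$, and any two of these distributions must agree on their common vertices.
We write $\tPr$ for the resulting local probabilities.
Let $\mathcal F$ consist of the sure event and the $3n$ events $\{X_u=i\}$.
In the following program $\mathcal A$ ranges over all events $\{X_T=\alpha\}$ with $|T|<\ell$ and $\alpha\in[3]^T$:
\begin{align}
(\mathrm{SDP})\qquad\text{maximize}\quad&\sum_{\{u,v\}\in E}w_{uv}\,\tPr[X_u\ne X_v]\notag\\
\text{s.t.}\quad&\sum_{u\in V}\tPr[\mathcal A\wedge X_u=i]=\frac n3\,\tPr[\mathcal A]&&\forall\mathcal A,\ \forall i\in[3],\label{sdp:balance}\\
&\big(\tPr[\mathcal A\wedge\mathcal B\wedge\mathcal B']\big)_{\mathcal B,\mathcal B'\in\mathcal F}\succeq0&&\forall\mathcal A.\label{sdp:psd}
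\end{align}
This is a semi-definite program of size $n^{O(\ell)}$.
The point mass on an optimal partition is feasible, so its value is at least $\OPT$.

\subsection{Globally Uncorrelated Solution}

The rounding uses only the marginals of the vertices and the probabilities that two vertices share a cluster.

\begin{definition}\label{def:fractional}
A \emph{fractional solution} consists of probability vectors $\bp_u\in\RR^3$, $u\in V$, whose average is $\frac13\one$, and a symmetric matrix $(s_{uv})_{u,v\in V}$ with non-negative entries and unit diagonal, such that the matrix with entries
\[
\tau_{uv}\triangleq\tfrac32\,(s_{uv}-\bp_u\cdot\bp_v)
\]
is positive semi-definite.
Its \emph{value} is $\sum_{\{u,v\}\in E}w_{uv}(1-s_{uv})$, and its \emph{global correlation} is $\gamma\triangleq n^{-2}\sum_{u,v\in V}|\tau_{uv}|$.
\end{definition}

Conditioning an optimal solution of $\mathrm{SDP}$ on a few random vertices, as in~\cite{BRS11,RT12}, gives the next lemma. Its proof is in Appendix~\ref{app:sdp}.

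\begin{lemma}\label{lem:conditioning}
For every $\varepsilon\in(0,1)$, one can sample in time $n^{O(1/\varepsilon^2)}$ a fractional solution whose expected value is at least $\OPT$ and which satisfies $\EE[\gamma]\le\varepsilon$.
\end{lemma}

\section{The Rounding Algorithm}\label{sec:algorithm}

Fix a fractional solution.
For a vertex $u$, let $q_1\ge q_2\ge q_3$ be the entries of $\bp_u$ in sorted order, with ties broken arbitrarily, and set
\[
a_u\triangleq q_1-q_2,\qquad b_u\triangleq q_1+q_2-2q_3=1-3q_3,\qquad \sigma_u\triangleq\sqrt{1-\frac{a_u^2+b_u^2}{4}} .
\]
Then $0\le a_u\le b_u\le1$, and so $\sigma_u^2\ge\frac12$.
Expanding $(q_1,q_2,q_3)$ in the orthogonal basis $(1,1,1)$, $(1,-1,0)$, $(1,1,-2)$ gives $\|\bp_u\|^2=\frac13+\frac12a_u^2+\frac16b_u^2$, and hence
\begin{equation}\label{eq:variance}
\tau_{uu}=1-\frac{3a_u^2+b_u^2}{4}\le\sigma_u^2 .
\end{equation}
Define
\[
t_{uv}\triangleq\frac{\tau_{uv}}{\sigma_u\sigma_v}\quad(u\neq v),\qquad t_{uu}\triangleq1 .
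\]
By~\eqref{eq:variance}, $(t_{uv})$ arises from the positive semi-definite matrix $(\tau_{uv}/(\sigma_u\sigma_v))$ by raising its diagonal, so it is positive semi-definite too.

The \emph{list} of $u$ is the random set $L_u\subseteq[3]$ that consists of the first one, two, or three clusters in the sorted order, with probabilities $a_u$, $b_u-a_u$, and $1-b_u$, respectively.
These probabilities equal $q_1-q_2$, $2(q_2-q_3)$, and $3q_3$, so a uniformly random element of $L_u$ has distribution $\bp_u$.
(This is the usual decomposition of a vector into its level sets.)

\medskip
\begin{algorithm}[H]
\caption{Rounding with a Random Correction}\label{alg:round}
\DontPrintSemicolon
\KwIn{a fractional solution.}
\KwOut{a partition $\{C_1,C_2,C_3\}$ of $V$.}
Run the Frieze--Jerrum rounding on $(t_{uv})$, placing each vertex $u$ in cluster $\xi_u$.\;
With probability $3/5$, return this partition.\;
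Otherwise, independently for each $u$: draw $L_u$, and if $\xi_u\notin L_u$, move $u$ to a uniformly random cluster of $L_u$. Return the resulting partition.\;
\end{algorithm}
\medskip

To describe the effect of the last step, let $\one_L\in\RR^3$ be the indicator vector of a non-empty set $L\subseteq[3]$, and let
\[
\Pi_L\triangleq\operatorname{diag}(\one_L)-\frac{\one_L\one_L^\top}{|L|}
\]
be the orthogonal projection onto the vectors that are supported on $L$ and sum to zero.
We write $\Pi\triangleq\Pi_{[3]}$, $M_u\triangleq\EE[\Pi_{L_u}]$, and $m_{uv}\triangleq\langle M_u,M_v\rangle$.
Since the $\Pi_L$ are orthogonal projections of rank at most two, $0\le m_{uv}\le2$.

\begin{lemma}\label{lem:formula}
Algorithm~\ref{alg:round} places two distinct vertices $u,v$ in the same cluster with probability
\[
P_{uv}=\frac15+\frac25\,\bp_u\cdot\bp_v+\frac2{15}\,(3+m_{uv})\,r(t_{uv}).
\]
\end{lemma}

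\begin{proof}
Write $r=r(t_{uv})$.
The joint distribution of $(\xi_u,\xi_v)$ is invariant under renaming the clusters.
By Fact~\ref{fact:FJ} it is therefore given by the $3\times3$ matrix $Q=\frac19\one\one^\top+\frac r3\Pi$, whose trace is $\frac13+\frac23r$.

Given $L_u=L$, the last step moves $u$ according to the row-stochastic matrix $\one\one_L^\top/|L|+\Pi_L$: row $j$ of this matrix is the $j$th unit vector if $j\in L$, and is uniform on $L$ otherwise.
Averaging over $L_u$ gives the transition matrix $K_u=\one\bp_u^\top+M_u$, which satisfies $K_u^\top\one=3\bp_u$ and $\Pi K_u=M_u$.
Since $u$ and $v$ move independently, their joint distribution after the last step is
\[
K_u^\top QK_v=\bp_u\bp_v^\top+\frac r3M_uM_v .
\]
Taking traces, $P_{uv}=\frac35\big(\frac13+\frac23r\big)+\frac25\big(\bp_u\cdot\bp_v+\frac r3m_{uv}\big)$, as claimed.
\end{proof}

The following lemma takes the place of the computer search in~\cite{KPSS23}. We prove it in Section~\ref{sec:edge}.
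From now on $\delta\triangleq0.00093$.

\begin{lemma}\label{lem:edge}
For all distinct $u,v\in V$ we have $1-P_{uv}\ge\frac45(1-s_{uv})-\frac23\delta$.
\end{lemma}

It remains to deal with the cluster sizes.
Define the \emph{imbalance} of a partition $\{C_1,C_2,C_3\}$ as
\[
\eta\triangleq\bigg(\sum_{i=1}^3\Big(\frac{|C_i|}{n}-\frac13\Big)^2\bigg)^{1/2}.
\]
The first lemma below follows by averaging Lemma~\ref{lem:formula} over all pairs, and the second by moving random vertices out of the oversized clusters.
The details are in Appendix~\ref{app:algorithm}.

\begin{lemma}\label{lem:concentration}
On a fractional solution with global correlation $\gamma$, the output of Algorithm~\ref{alg:round} satisfies $\EE[\eta^2]\le\frac1n+\frac43\gamma$.
\end{lemma}

\begin{lemma}\label{lem:balancing}
A partition with imbalance $\eta$ can be turned, in polynomial time, into one with three clusters of size $n/3$, at an expected loss in value of at most $6\eta W$.
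\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\varepsilon=10^{-12}$.
If $n<1/\varepsilon$ we solve the instance by exhaustive search.
Otherwise we sample a fractional solution by Lemma~\ref{lem:conditioning}, round it by Algorithm~\ref{alg:round}, and re-balance by Lemma~\ref{lem:balancing}.
Expectations are now over all random choices.
By Lemmas~\ref{lem:conditioning} and~\ref{lem:edge}, the expected value before re-balancing is at least $\frac45\OPT-\frac23\delta W$.
By Lemmas~\ref{lem:conditioning} and~\ref{lem:concentration}, $\EE[\eta^2]\le\frac73\varepsilon$, and so $\EE[\eta]\le2\sqrt\varepsilon$.
Using~\eqref{eq:optW}, the expected value of the output is at least
\[
\tfrac45\OPT-\big(\tfrac23\delta+12\sqrt\varepsilon\big)W\ \ge\ \big(\tfrac45-\delta-18\sqrt\varepsilon\big)\OPT\ \ge\ 0.799\cdot\OPT.\qedhere
\]
\end{proof}

\section{Bounding the Separation Probability}\label{sec:edge}

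In this section we prove Lemma~\ref{lem:edge} by bounding the two factors of $(3+m_{uv})\,r(t_{uv})$ separately.
The scaling $\sigma_u$ was chosen so that the first factor obeys the following two-sided bound.

\begin{claim}\label{claim:coefficient}
For all distinct $u,v\in V$,
\[
4\sigma_u\sigma_v\ \le\ 3+m_{uv}\ \le\ 3\,\bp_u\cdot\bp_v+2(3-t_{uv})\,\sigma_u\sigma_v .
\]
\end{claim}

\begin{proof}
\emph{Lower bound.}
We have $M_u=(1-b_u)\Pi+(b_u-a_u)\Pi_L$ for a set $L$ of size two.
So $M_u$ vanishes on $\one$, and its eigenvalues on the plane $\one^\perp$ are $1-a_u$ and $1-b_u$.
Thus $\|\Pi-M_u\|^2=a_u^2+b_u^2=4-4\sigma_u^2$.
Since $\|\Pi\|^2=2$,
\begin{align*}
0\le\|M_u+M_v-\Pi\|^2&=2m_{uv}+\|\Pi-M_u\|^2+\|\Pi-M_v\|^2-\|\Pi\|^2\\
&=2m_{uv}+6-4\sigma_u^2-4\sigma_v^2 .
\end{align*}
Hence $3+m_{uv}\ge2\sigma_u^2+2\sigma_v^2\ge4\sigma_u\sigma_v$.

\emph{Upper bound.}
For non-empty $L,L'\subseteq[3]$, we compare $\langle\Pi_L,\Pi_{L'}\rangle$ with three times the probability that independent uniform elements of $L$ and $L'$ coincide:
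\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|ccccc}
& some singleton & distinct pairs & equal pairs & a pair and $[3]$ & both $[3]$\\\hline
$\langle\Pi_L,\Pi_{L'}\rangle$ & $0$ & $1/4$ & $1$ & $1$ & $2$\\
$3|L\cap L'|/(|L||L'|)$ & $\ge0$ & $3/4$ & $3/2$ & $1$ & $1$
\end{tabular}
\end{center}
(Distinct pairs give projections onto lines at $60^\circ$, and $\langle\Pi_L,\Pi_{L'}\rangle=|L|-1$ when $L\subseteq L'$.)
The first row exceeds the second only in the last column, and there by $1$.
Averaging over the independent lists $L_u$ and $L_v$ gives
\begin{equation}\label{eq:mupper}
m_{uv}\le3\,\bp_u\cdot\bp_v+(1-b_u)(1-b_v).
\end{equation}
Next, \eqref{eq:variance} gives $6\sigma_u^2=3+2\tau_{uu}+(1-b_u^2)\ge3+2\tau_{uu}+(1-b_u)^2$, and likewise for $v$.
By the Cauchy--Schwarz inequality and $\sqrt{\tau_{uu}\tau_{vv}}\ge\tau_{uv}$,
\begin{equation}\label{eq:sigmalower}
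6\sigma_u\sigma_v\ge3+2\tau_{uv}+(1-b_u)(1-b_v).
\end{equation}
Together, \eqref{eq:mupper} and~\eqref{eq:sigmalower} give $3+m_{uv}\le3\,\bp_u\cdot\bp_v+6\sigma_u\sigma_v-2\tau_{uv}$.
This is the stated bound, because $\tau_{uv}=t_{uv}\sigma_u\sigma_v$.
\end{proof}

\begin{claim}\label{claim:r}
For $t\in[-1,1]$ we have $|r(t)|\le|t|$. Moreover,
\[
r(t)\le\frac t2+\delta\quad\text{for }t\in[-1,0],\qquad\text{and}\qquad 0\le r(t)\le\frac{2t}{3-t}\quad\text{for }t\in[0,1].
\]
\end{claim}

\begin{proof}
Let $F(x)=\arccos^2(-x)$, so that $r(t)=\frac9{8\pi^2}\big(F(t)-F(-t/2)\big)$.
For $x=-\cos\theta$ with $\theta\in(0,\pi)$,
\[
F'(x)=\frac{2\theta}{\sin\theta}=2\int_0^{\pi/2}\frac{d\varphi}{1-x\cos\varphi},
\]
where the integral is evaluated by the tangent half-angle substitution.
Since $F(t)-F(-t/2)=t\int_{-1/2}^1F'(ty)\,dy$, we get $r(t)=t\,h(t)$ with
\[
h(t)\triangleq\frac9{4\pi^2}\int_{-1/2}^1\int_0^{\pi/2}\frac{d\varphi\,dy}{1-tz},\qquad z=y\cos\varphi .
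\]
The integrand is positive and convex in $t\in[-1,1]$, and hence so is $h$.
As $h(-1)=\frac12$ and $h(1)=1$, it follows that $0<h\le1$.
Thus $r(t)$ has the sign of $t$, and $|r(t)|\le|t|$.

For $t\le0$ we use the tangent of $h$ at $-1$. The derivative of $r$ from the right there is
\[
r'(-1)=\frac9{8\pi^2}\Big(2+\frac12F'(1/2)\Big)=\frac9{4\pi^2}+\frac{\sqrt3}{2\pi}<0.2280+0.2757 .
\]
So $h'(-1)=h(-1)-r'(-1)>-0.0037$, and by convexity $h(t)\ge\frac12-0.0037(1+t)$.
Multiplying by $t\le0$ and using $|t|(1+t)\le\frac14$ gives $r(t)\le\frac t2+\frac{0.0037}4\le\frac t2+\delta$.

For $t\ge0$, write $1-tz=\frac{1+t}2(1-z)+\frac{1-t}2(1+z)$.
For $|z|<1$, the Cauchy--Schwarz inequality gives
\[
\Big(\frac{3-t}2\Big)^2=\Big(\frac{1+t}2+(1-t)\Big)^2\le(1-tz)\Big(\frac{1+t}{2(1-z)}+\frac{2(1-t)}{1+z}\Big).
\]
Dividing by $1-tz$ and integrating, we obtain
\[
\Big(\frac{3-t}2\Big)^2h(t)\le\frac{1+t}2\,h(1)+2(1-t)\,h(-1)=\frac{3-t}2 ,
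\]
that is, $h(t)\le2/(3-t)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:edge}]
We drop the subscript $uv$ and write $A=\bp_u\cdot\bp_v$, so that $s=A+\frac23\tau$.
It suffices to show that
\begin{equation}\label{eq:goal}
(3+m)\,r(t)\le3A+4\tau+5\delta ,
\end{equation}
since Lemma~\ref{lem:formula} then gives $P\le\frac15+\frac45\big(A+\frac23\tau\big)+\frac23\delta=\frac15+\frac45s+\frac23\delta$.

If $t\le0$, then Claim~\ref{claim:r}, $m\le2$, and the lower bound of Claim~\ref{claim:coefficient} give
\[
(3+m)\,r(t)\le(3+m)\,\frac t2+5\delta\le2t\sigma_u\sigma_v+5\delta=2\tau+5\delta .
\]
This implies~\eqref{eq:goal}, because $3A+2\tau=3s\ge0$.

If $t\ge0$, then $0\le r(t)\le1$ and $(3-t)\,r(t)\le2t$ by Claim~\ref{claim:r}.
The upper bound of Claim~\ref{claim:coefficient} now gives
\[
(3+m)\,r(t)\le3A\,r(t)+2\sigma_u\sigma_v(3-t)\,r(t)\le3A+4t\sigma_u\sigma_v=3A+4\tau .\qedhere
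\]
\end{proof}

\appendix

\section{Missing Proofs from Section~\ref{sec:sdp}}\label{app:sdp}

\begin{proof}[Proof of Lemma~\ref{lem:conditioning}]
Solve $\mathrm{SDP}$ with $\ell=\lceil2/\varepsilon^2\rceil$.
Draw $k\in\{1,\dots,\ell\}$ and $v_1,\dots,v_\ell\in V$ uniformly and independently, let $T=\{v_1,\dots,v_{k-1}\}$, and draw $\alpha$ from the local distribution of $X_T$.
With $\mathcal A=\{X_T=\alpha\}$, output
\[
\bp_u(i)=\tPr[X_u=i\mid\mathcal A],\qquad s_{uv}=\tPr[X_u=X_v\mid\mathcal A].
\]
The $\bp_u$ average to $\frac13\one$ by~\eqref{sdp:balance}.
Divide the matrix in~\eqref{sdp:psd} by $\tPr[\mathcal A]$ and take the Schur complement of the entry of the sure event.
This shows that for each $i$ the matrix
$\big(\tPr[X_u=X_v=i\mid\mathcal A]-\bp_u(i)\bp_v(i)\big)_{u,v}$ is positive semi-definite.
Summing over $i$, so is $(\tau_{uv})$.
The output is thus a fractional solution.
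Since $\EE[s_{uv}]=\tPr[X_u=X_v]$, its expected value is that of $\mathrm{SDP}$, which is at least $\OPT$.

To bound $\gamma$, let $I$ denote mutual information, with natural logarithms.
For fixed $u,v_1,\dots,v_\ell$, the chain rule in the local distribution of these vertices gives
\[
\sum_{j=1}^{\ell}I(X_u;X_{v_j}\mid X_{v_1},\dots,X_{v_{j-1}})=I(X_u;X_{v_1},\dots,X_{v_\ell})\le\ln3 .
\]
As $v_k$ is uniform and independent of $\mathcal A$, averaging yields $\EE\big[n^{-2}\sum_{u,v}I(X_u;X_v\mid\mathcal A)\big]\le(\ln3)/\ell$.
By Pinsker's inequality, $(s_{uv}-\bp_u\cdot\bp_v)^2\le\frac12I(X_u;X_v\mid\mathcal A)$.
Therefore
\[
\EE[\gamma]^2\le\EE\Big[n^{-2}\sum_{u,v}\tau_{uv}^2\Big]\le\frac98\cdot\frac{\ln3}{\ell}\le\varepsilon^2 .\qedhere
\]
\end{proof}

\section{Missing Proofs from Section~\ref{sec:algorithm}}\label{app:algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:concentration}]
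The quantity $\eta^2+\frac13=\sum_i|C_i|^2/n^2$ is the fraction of ordered pairs $(u,v)\in V^2$ that share a cluster.
The pairs with $u=v$ contribute $\frac1n$.
For $u\ne v$ we have $|r(t_{uv})|\le|t_{uv}|\le2|\tau_{uv}|$, by Claim~\ref{claim:r} and $\sigma_u\sigma_v\ge\frac12$.
As $0\le m_{uv}\le2$, Lemma~\ref{lem:formula} gives $P_{uv}\le\frac15+\frac25\,\bp_u\cdot\bp_v+\frac43|\tau_{uv}|$.
The average of $\bp_u\cdot\bp_v$ over $V^2$ is $\|\frac13\one\|^2=\frac13$.
Hence
\[
\EE[\eta^2]+\frac13\le\frac1n+\frac15+\frac2{15}+\frac43\gamma=\frac13+\frac1n+\frac43\gamma .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:balancing}]
From each cluster with $|C_i|>n/3$, remove a uniformly random set of $|C_i|-n/3$ vertices, and use the removed vertices to fill the smaller clusters in any way.
A vertex of such a cluster is moved with probability $(|C_i|-n/3)/|C_i|\le3\eta$, and no other vertex is moved.
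A separated edge stays separated unless one of its endpoints is moved, which happens with probability at most $6\eta$.
\end{proof}

\end{document}
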